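\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{questionA}{Question A}
\newtheorem*{questionB}{Question B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title[The Daugavet property, traces, and entire functions]
{Characterizing the Daugavet property by traces and entire functions
of rank-one operators}
\author{Claude}
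\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a real Banach space of dimension at least two and let
$\psi$ be a nonconstant entire function. We show that
$\|\Id+\psi(T)\|$ is a function of $\|\psi(T)\|$ on the rank-one
operators exactly when $X$ has the Daugavet property, unless
$\psi(0)=-1/2$. In the remaining case, this happens exactly when
$\|\Id+T\|=\|\Id-T\|$ for all rank-one $T$. This completes, for real
scalars, a classification begun by Kadets, Mart\'in, and Mer\'i
(2007), and it contains the theorem of Langemets (2026) on the square
Daugavet properties. We also show that the Daugavet equation need
only be tested on the norm-one rank-one operators with one prescribed
trace in $(-1,1)$, for instance on the nilpotent ones, and that this
test is stable.
\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, all Banach spaces below are real and have
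dimension at least two. An operator $T$ on a Banach space $X$
satisfies the \emph{Daugavet equation} if
\[
  \|\Id+T\|=1+\|T\|,
\]
and $X$ has the \emph{Daugavet property} when all rank-one operators
do so. The name refers to Daugavet's theorem~\cite{Daugavet1963} on
compact operators on $C[0,1]$. The general theory was developed by
Kadets, Shvidkoy, Sirotkin, and Werner~\cite{KSSW2000} and is
presented in the monograph~\cite{KMRZW}.

Kadets, Mart\'in, and Mer\'i~\cite{KMM2007} asked which other
properties arise when a norm equality is imposed on all rank-one
operators. Their principal object was the equality
\begin{equation}\label{eq:kmm}
  \|\Id+\psi(T)\|=\varphi(\|\psi(T)\|),
\end{equation}
with $\varphi$ continuous and $\psi$ nonconstant and \emph{entire},
that is, given by an everywhere convergent power series over the
scalar field. For complex spaces, they proved that~\eqref{eq:kmm}
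forces the Daugavet property whenever
$\operatorname{Re}\psi(0)\ne-1/2$~\cite[Theorem~4.4]{KMM2007}. The
proof uses Picard's theorem, and its real counterpart
in~\cite[Section~4]{KMM2007} assumes that $\psi$ is surjective. The
value $\psi(0)=-1/2$ leads to the requirement that
\[
  \|\Id+T\|=\|\Id-T\|
\]
for all rank-one $T$, to which we refer as the \emph{plus-minus
property}. The space $C[0,1]\oplus_2C[0,1]$ has this property and
fails the Daugavet property~\cite[Example~4.6]{KMM2007}.
Nonsurjective functions were left open, and we phrase that problem as
follows.

\begin{questionA}[{cf.~\cite{KMM2007}}]
Which real Banach spaces satisfy~\eqref{eq:kmm} for all rank-one
operators when $\psi\colon\R\to\R$ is not surjective?
\end{questionA}

Later work dealt with the instances $\psi(z)=\pm z^2$,
$\varphi(r)=1+r$, known as the \emph{positive} and \emph{negative
square Daugavet properties}. Oikhberg~\cite{Oikhberg2007} and Mart\'in
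and Mer\'i~\cite{MM2011} derived restrictions on the slices of the
unit ball. Recently, Langemets~\cite{Langemets2026} proved that both
properties coincide with the Daugavet property, and deduced that
extremely non-complex spaces other than $\R$ have the Daugavet
property. To our knowledge, this is the strongest earlier result on
Question~A.

The two square properties amount to the Daugavet equation for the
rank-one operators of nonnegative and of nonpositive trace,
respectively~\cite[Proposition~4.9]{KMM2007}. Langemets' theorem thus
says that either half of the rank-one operators is a sufficient test
class, which suggests a second question.

\begin{questionB}
Is it enough to test the Daugavet equation on the common boundary of
these two halves, that is, on the rank-one operators $T$ with $T^2=0$?
\end{questionB}

The following theorem settles both questions. No regularity of
$\varphi$ is assumed in it.

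\begin{theorem*}
Let $X$ be a real Banach space with $\dim X>1$, let $-1<t<1$, and let
$\psi\colon\R\to\R$ be a nonconstant entire function. If
$\psi(0)\ne-1/2$, then the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has the Daugavet property;
\item[(ii)] $\|\Id+T\|=2$ for every rank-one operator $T$ of norm one
and trace $t$;
\item[(iii)] there is a function $\varphi\colon[0,\infty)\to\R$ such
that~\eqref{eq:kmm} holds for every rank-one operator $T$.
\end{itemize}
If $\psi(0)=-1/2$, then \textup{(iii)} is equivalent to the
plus-minus property.
\end{theorem*}

Each of the implications (ii)$\Rightarrow$(i) and
(iii)$\Rightarrow$(i) contains the main theorem
of~\cite{Langemets2026}. For squares, the second one only asks that
$\|\Id+T^2\|$, or $\|\Id-T^2\|$, be determined by $\|T^2\|$. It also
applies to $\exp$ and to bounded functions such as $\cos$.

A quantitative form of (ii)$\Rightarrow$(i) is
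Theorem~\ref{thm:trace}, and the assertions about~(iii) are collected
in Corollary~\ref{cor:entire}. In Section~\ref{sec:comparison}, we
classify all equalities $\|\psi_1(T)\|=\varphi(\|\psi_2(T)\|)$ between
two nonconstant entire functions, and we give examples showing that
our hypotheses are needed. In particular, the range $-1<t<1$ is
optimal.

\section{Main results}

The closed unit ball, unit sphere, and dual of $X$ are denoted by
$B_X$, $S_X$, and $X^*$. By a rank-one operator we mean an operator
$T=f\otimes x\colon y\mapsto f(y)x$ with $f\in X^*$ and $x\in X$; the
zero operator is allowed. Its trace is $\tr T=f(x)$, and
$T^2=(\tr T)T$. We let $\cN$ be the set of rank-one operators of trace
zero.

Put $\Pi(X)=\{(y,g)\in S_X\times S_{X^*}:g(y)=1\}$. Our main tool is
the supremum of the numerical range of an operator $T$,
\[
  \omega(T)=\sup\{g(Ty):(y,g)\in\Pi(X)\},
\]
together with Lumer's formula (see~\cite{Lumer1961}
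and~\cite[Sections~2 and~9]{BD1971})
\begin{equation}\label{eq:lumer}
  \omega(T)=\lim_{s\to0^+}\frac{\|\Id+sT\|-1}{s}
           =\inf_{s>0}\frac{\|\Id+sT\|-1}{s}.
\end{equation}
The function $\omega$ is sublinear and $1$-Lipschitz. By convexity of
$s\mapsto\|\Id+sT\|$, the Daugavet equation passes from $T$ to its
positive multiples, and it is equivalent to $\omega(T)=\|T\|$. Testing
on eigenvectors gives $\omega(T)\ge\max\{0,\tr T\}$ for rank-one $T$.
Moreover,
\begin{equation}\label{eq:positive}
  \omega(N)>0\qquad(N\in\cN,\ N\ne0).
\end{equation}
Indeed, for $s>0$ we have $\Id+sN=(\Id+sN/n)^n$ for all $n$,
so~\eqref{eq:lumer} gives $\|\Id+sN\|\le e^{s\omega(N)}$, and the
left-hand side is unbounded in $s$.

\subsection{Operators with prescribed trace}

We first treat Question~B. Two ideas are taken from
Langemets~\cite{Langemets2026}: changing the trace of $f\otimes x$ by
adding to $f$ a multiple of a suitable norming functional, and
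spreading the resulting information over $S_X$ by connectedness. Here
we perturb whichever of $f$ and $x$ is more favourable, and we stop at
an exact value of the normalized trace. This gives a self-improving
estimate for the defect
\[
  d(f,x)=1-\omega(f\otimes x)\qquad(f\in S_{X^*},\ x\in S_X).
\]

\begin{lemma}\label{lem:gap}
Let $-1<t<1$, $\gamma=1-|t|$, and $0\le\delta\le1$. Assume that
$\omega(T)\ge(1-\delta)\|T\|$ for every rank-one $T$ with
$\tr T=t\|T\|$. If $f\in S_{X^*}$, $x\in S_X$, and
$\sigma\in\{-1,1\}$ satisfy $\sigma(f(x)-t)\le0$ and
$d(f,\sigma x)<\gamma/2$, then
\[
  d(f,x)\le\frac35\,d(f,\sigma x)+\frac{4\delta}\gamma.
\]
\end{lemma}

\begin{proof}
Let $d(f,\sigma x)<r<\gamma/2$. There is $(y,g)\in\Pi(X)$ such that
$\alpha=f(y)$ and $\beta=\sigma g(x)$ satisfy $\alpha\beta>1-r$.
Passing to $(-y,-g)$ if necessary, we have $\alpha,\beta>1-r$. Since
$r<1/2$,
\[
  m:=\max\{\alpha,\beta\}>\sqrt{1-r}\ge1-\tfrac35r.
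\]
Put $T=f\otimes x$. Let $R=g\otimes x$ if $\alpha\ge\beta$, and
$R=\sigma f\otimes y$ otherwise. For $s\ge0$, the operator $T+sR$ has
rank one, and
\[
  \|R\|=1,\qquad \sigma\tr R>1-\tfrac\gamma2,\qquad
  \|T+sR\|\ge m+s.
\]
The last inequality follows from $(f+sg)(y)=\alpha+s$ in the first
case and from $\sigma g(x+s\sigma y)=\beta+s$ in the second.

The continuous function
$\chi(s)=\sigma\bigl(\tr(T+sR)-t\|T+sR\|\bigr)$ satisfies
$\chi(0)\le0$ and
\[
  \chi(s)\ge-1+s(1-\tfrac\gamma2)-(1-\gamma)(1+s)
         =\tfrac\gamma2s-2+\gamma.
\]
It therefore vanishes at some $s\in[0,4/\gamma-2]$. For this $s$, the
hypothesis applies to $T+sR$, and
\[
  \omega(T)\ge\omega(T+sR)-s\ge(1-\delta)(m+s)-s
  \ge m-\delta(1+s)\ge1-\frac35r-\frac{4\delta}\gamma.
\]
It remains to let $r$ decrease to $d(f,\sigma x)$.
\end{proof}

Lower estimates of the form appearing in the next theorem were studied
by Mart\'in~\cite{Martin2003}.

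\begin{theorem}\label{thm:trace}
Let $-1<t<1$ and $\delta\ge0$. If $\|\Id+T\|\ge1+(1-\delta)\|T\|$ for
every rank-one operator $T$ on $X$ with $\tr T=t\|T\|$, then
\[
  \|\Id+T\|\ge1+\Bigl(1-\frac{20\,\delta}{(1-|t|)^2}\Bigr)\|T\|
\]
for every rank-one operator $T$. In particular, if $\|\Id+T\|=2$ for
all rank-one $T$ of norm one and trace $t$, then $X$ has the Daugavet
property.
\end{theorem}

\begin{proof}
Put $\gamma=1-|t|$ and $\rho=10\delta/\gamma$. As $\|\Id+T\|\ge1$ for
rank-one $T$, we may assume that $20\delta<\gamma^2$, that is,
$\rho<\gamma/2$. By~\eqref{eq:lumer}, the hypothesis of
Lemma~\ref{lem:gap} holds. Fix $f\in S_{X^*}$ and choose $z\in S_X$
with $f(z)>1-\gamma/2$. Then $d(f,z)<\gamma/2$ and $f(-z)<t<f(z)$.

We first estimate $d(f,-z)$. Since $\dim X>1$, there is a path in
$S_X$ from $-z$ to $z$. Stop it at the first point where $f$ takes the
value $t$. At each point $x$ of the stopped path we have $f(x)\le t$,
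so Lemma~\ref{lem:gap} with $\sigma=1$ shows that $d(f,x)<\gamma/2$
implies $d(f,x)\le\rho$. Thus the continuous function $d(f,\cdot)$
omits the interval $(\rho,\gamma/2)$ along this path. At the final
point its value is at most $\delta\le\rho$. Hence $d(f,-z)\le\rho$.

Now let $D(x)=\max\{d(f,x),d(f,-x)\}$ for $x\in S_X$. If
$D(x)<\gamma/2$, then Lemma~\ref{lem:gap} applies both at $x$ and at
$-x$, each time with a suitable sign $\sigma$. It yields
$D(x)\le\frac35D(x)+4\delta/\gamma$, that is, $D(x)\le\rho$. So $D$
omits $(\rho,\gamma/2)$ on the connected set $S_X$. Since
$D(z)<\gamma/2$, we conclude that $D\le\rho$ on $S_X$.

As $f$ was arbitrary, $\|\Id+T\|\ge1+\omega(T)\ge1+(1-\rho)\|T\|$ for
all rank-one $T$, and $\rho\le20\delta/\gamma^2$. The last assertion
is the case $\delta=0$, because the Daugavet equation passes to
positive multiples.
\end{proof}

\subsection{Equalities that force the Daugavet property}

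When $\psi$ is not surjective, \eqref{eq:kmm} may carry information
only about operators whose trace is small and has a fixed sign. We
therefore fix $a,b\in\R$, $\varepsilon>0$, and an arbitrary function
$\varphi\colon[0,\infty)\to\R$, and study the condition
\begin{equation}\tag{$E$}\label{eq:strip}
  \|b\Id+S\|=\varphi(\|a\Id+S\|)
  \quad\text{for all rank-one $S$ with }0<\tr S<\varepsilon.
\end{equation}
Let $\cU_+$ be the set of operators $S$ occurring here, and put
$\cU=\cU_+\cup\cN$. Every element of $\cN$ is a limit of elements of
$\cU_+$. In particular, $\cU_+$ is unbounded.

It is convenient to work with the convex $1$-Lipschitz function
\[
  p_a(S)=\|a\Id+S\|-|a|.
\]
A rank-one operator $S$ has nonzero kernel, so
$\max\{0,\|S\|-2|a|\}\le p_a(S)\le\|S\|$. By convexity,
$s\mapsto p_a(sS)$ is nondecreasing on $[0,\infty)$ and strictly
increasing where it is positive. We have $p_0(S)=\|S\|$,
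while~\eqref{eq:lumer} gives
\begin{equation}\label{eq:derivative}
  \lim_{s\to0^+}\frac{p_a(sS)}s=\omega\bigl((\sgn a)S\bigr)
  \qquad(a\ne0).
\end{equation}
In view of~\eqref{eq:positive}, for every $a\in\R$ and every nonzero
$N\in\cN$ the map $s\mapsto p_a(sN)$ is an increasing homeomorphism of
$[0,\infty)$.

\begin{lemma}\label{lem:regular}
If~\eqref{eq:strip} holds, then there is an increasing homeomorphism
$\Phi$ of $[0,\infty)$ such that
\begin{equation}\label{eq:Phi}
  p_b(S)=\Phi(p_a(S))\qquad(S\in\cU).
\end{equation}
\end{lemma}

\begin{proof}
With $\Phi_0(r)=\varphi(r+|a|)-|b|$, we have $p_b=\Phi_0\circ p_a$ on
$\cU_+$. Given $r>0$, choose $S\in\cU_+$ with $p_a(S)>r$. The map
$s\mapsto p_a(sS)$ is a homeomorphism of some interval
$(s_0,1]\subset(0,1]$ onto $(0,p_a(S)]$, and
$\Phi_0(p_a(sS))=p_b(sS)$ is continuous in $s$ there. Hence $\Phi_0$
is continuous at $r$.

By approximation, $p_b(N)=\Phi_0(p_a(N))$ for all nonzero $N\in\cN$.
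Applying this to the positive multiples of one such $N$, we see that
$\Phi_0$ agrees on $(0,\infty)$ with an increasing homeomorphism
$\Phi$ of $[0,\infty)$. This proves~\eqref{eq:Phi}, except for those
$S\in\cU_+$ with $p_a(S)=0$. For such $S$ we have $p_b(sS)=\Phi_0(0)$
whenever $0<s\le1$. Letting $s\to0$ gives $p_b(S)=0$, as required.
\end{proof}

\begin{theorem}\label{thm:strip}
If~\eqref{eq:strip} holds with $|a|\ne|b|$, then $X$ has the Daugavet
property.
\end{theorem}

\begin{proof}
We only use~\eqref{eq:Phi}. Since $\Phi$ is invertible, we may assume
that $|a|<|b|$. Put $\sigma=\sgn b$ and $q=a/b\in(-1,1)$. Let
$\cV=\cU$ if $q\ge0$, and $\cV=\cN$ if $q<0$, so that
$q\cV\subset\cV$. We claim that there is a function $\Psi$ on
$[0,\infty)$ with
\begin{equation}\tag{$\bigstar$}\label{eq:Psi}
  \omega(\sigma S)=\Psi(p_b(S))\qquad(S\in\cV).
\end{equation}

If $a=0$, then $p_b(sS)=\Phi\bigl(s\,\Phi^{-1}(p_b(S))\bigr)$ for
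$S\in\cV$ and $0<s\le1$. If $a\ne0$, then $p_a(qS)=|q|p_b(S)$, and so
\[
  p_b(qS)=\Phi\bigl(|q|\,p_b(S)\bigr)\qquad(S\in\cV).
\]
By iteration, the number $p_b(S)$ then determines $p_b(q^{2n}S)$ for
every $n$. In both cases, $p_b(S)$ determines
$\lim_{s\to0^+}p_b(sS)/s$, and~\eqref{eq:Psi} follows
from~\eqref{eq:derivative}.

Let $N\in\cN$ have norm one and put $u(s)=p_b(sN)$. Then $u$ is a
convex increasing homeomorphism of $[0,\infty)$ with $u(s)/s\to1$ as
$s\to\infty$, and~\eqref{eq:Psi} gives $\Psi=\omega(\sigma N)u^{-1}$.
Thus $\Psi$ is concave and increasing, $\Psi(0)=0$, and
$c:=\lim_{r\to\infty}\Psi(r)/r=\omega(\sigma N)$. As $\Psi$ does not
depend on $N$, we obtain
\begin{equation}\label{eq:c}
  \omega(N)=c\|N\|\qquad(N\in\cN),
\end{equation}
where $0<c\le1$ by~\eqref{eq:positive}. By Theorem~\ref{thm:trace}
with $t=0$, it suffices to show that $c=1$.

\emph{Case $q\ge0$.} Let $L>c$ and choose $r>0$ with $\Psi(r)\le Lr$.
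By concavity, $\Psi$ is $L$-Lipschitz on $[r,\infty)$. Hence
$S\mapsto\omega(\sigma S)$ is $L$-Lipschitz on
\[
  W=\{S\in\cU_+:p_b(S)>r\},
\]
which is relatively open in the set of rank-one operators. Put
$s=r+2|b|+1$, and let $f\in S_{X^*}$ and $x\in S_X$ satisfy
$0<f(x)<\varepsilon/s$. Then $S=sf\otimes x\in W$. There is therefore
$\rho>0$ such that, for all $(y,g)\in\Pi(X)$, the four rank-one
operators $S\pm\rho f\otimes y$ and $S\pm\rho g\otimes x$ lie in $W$.
Testing them at $(y,g)$, we get
\[
  \sigma g(Sy)+\rho\max\{|f(y)|,|g(x)|\}\le\omega(\sigma S)+L\rho.
\]
Choose $(y_n,g_n)\in\Pi(X)$ with
$\sigma g_n(Sy_n)\to\omega(\sigma S)$. Then both $\limsup|f(y_n)|$ and
$\limsup|g_n(x)|$ are at most $L$, so
\[
  \omega(\sigma f\otimes x)=\lim_n\sigma f(y_n)g_n(x)\le L^2.
\]
Letting $x$ tend to a unit vector of $\ker f$ and using~\eqref{eq:c},
we find that $c\le L^2$. Since $L>c$ was arbitrary, $c\le c^2$, and
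hence $c=1$.

\emph{Case $q<0$.} For nonzero $N\in\cN$, formulas
\eqref{eq:derivative} and~\eqref{eq:c} give $p_b(sN)/p_a(sN)\to1$ as
$s\to0^+$. Thus $\Phi(r)=r+o(r)$ as $r\to0^+$. Take $(x,f)\in\Pi(X)$
and put $P=f\otimes x$. For small $s>0$ we have $sP\in\cU$, and so
$p_b(sP)=p_a(sP)+o(s)$. Since $a$ and $b$ have opposite signs,
\eqref{eq:derivative} yields $\omega(-P)=\omega(P)=1$.

Consequently, we can choose $(y,g)\in\Pi(X)$ with $\alpha=f(y)$ and
$\beta=-g(x)$ both arbitrarily close to $1$. The operator
$N=-(\beta f+g)\otimes x$ belongs to $\cN$ and has norm at most $2$.
By~\eqref{eq:c},
\[
  2c\ge\omega(N)\ge g(Ny)=\beta(1+\alpha\beta).
\]
Hence $c=1$ in this case too.
\end{proof}

\subsection{The plus-minus property}

When $b=-a\ne0$, we have to extend the identity $\|\Id+T\|=\|\Id-T\|$
from operators of small trace to all rank-one operators. This is done
with the help of slices. For a Banach space $E$, a functional
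$k\in S_{E^*}$, and $\alpha>0$, the corresponding slice is
$S(k,\alpha)=\{y\in B_E:k(y)>1-\alpha\}$. When $E=X^*$ and $k\in S_X$,
it is called a weak$^*$ slice.

\begin{lemma}\label{lem:slice}
Let $0<\alpha<1$ and suppose that the slice $S(k,\alpha)$ of $B_E$ has
diameter two. Then, for every $u\in E$ and $0<\eta<1$, there is
$y\in S(k,\alpha)$ with $\dist(y,\R u)>1-\eta$.
\end{lemma}

\begin{proof}
Suppose not. The set $C=S(k,\alpha)\cap S_E$ is connected, being the
image of the convex set $S(k,\alpha)$ under $y\mapsto y/\|y\|$. It is
covered by the relatively open sets
\[
  C_\pm=\{y\in C:\|y\pm\lambda u\|<1-\eta/2
  \text{ for some }\lambda>0\},
\]
which are disjoint by convexity of the norm. Changing the sign of $u$
if necessary, we may assume that $C=C_+$.

Take $y_1,y_2\in S(k,\alpha)$ and $h\in S_{E^*}$ with
$h(y_1-y_2)>2-\eta/2$. Then $h(y_1)>1-\eta/2$ and $-h(y_2)>1-\eta/2$.
These two inequalities survive normalization, so we may take
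$y_1,y_2\in C_+$. The first one now gives $h(u)<0$, and the second
gives $-h(u)<0$, a contradiction.
\end{proof}

The size of slices in spaces with the plus-minus property was already
considered in~\cite[Section~5]{KMM2007}. The substance of the next
result lies in the passage from~(iii) back to~(i).

\begin{theorem}\label{thm:pm}
For a Banach space $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has the plus-minus property;
\item[(ii)] there is $\varepsilon>0$ such that $\|\Id+T\|=\|\Id-T\|$
for all rank-one $T$ with $0\le\tr T<\varepsilon$;
\item[(iii)] $\|\Id+N\|=\|\Id-N\|$ for all $N\in\cN$, and all slices
of $B_X$ and all weak$^*$ slices of $B_{X^*}$ have diameter two;
\item[(iv)] for all $f\in X^*$ and $x\in X$,
\[
  \sup_{y\in B_X}\bigl(f(y)+\|x+y\|\bigr)
  =\sup_{y\in B_X}\bigl(f(y)+\|x-y\|\bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial.

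(ii)$\Rightarrow$(iii). Let $0<\eta<1$, and let $f\in S_{X^*}$ and
$x\in S_X$ satisfy $f(x)>1-\eta$. By~(ii) and~\eqref{eq:lumer},
$\omega(-f\otimes x)=\omega(f\otimes x)>1-\eta$. So there is
$(y,g)\in\Pi(X)$ with $f(y)>1-\eta$ and $-g(x)>1-\eta$. Then
$x,y\in S(f,\eta)$ and $f,-g\in S(x,\eta)$, while
\[
  \|y-x\|\ge g(y-x)>2-\eta
  \qquad\text{and}\qquad
  \|f+g\|\ge(f+g)(y)>2-\eta.
\]
Either $f$ or $x$ may be prescribed, and $\eta$ may be arbitrarily
small. This gives the assertion about slices.

(iii)$\Rightarrow$(iv). Fix $f\in X^*$, $x\in X$, and $y_0\in B_X$,
and let $M$ be the supremum on the right-hand side of~(iv). It is
enough to prove that $f(y_0)+\|x+y_0\|\le M$, since $x$ can then be
replaced by $-x$. Let $s>\max\{1,\|f\|,\|x\|\}$ and $\eta=s^{-2}$. The
constants in the terms $O(1/s)$ below depend only on $\|f\|$ and
$\|x\|$.

The set $\{g\in B_{X^*}:g(x+y_0)>\|x+y_0\|-\eta\}$ contains a weak$^*$
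slice, and $\dist(g,\R f)=\|g|_{\ker f}\|$. By Lemma~\ref{lem:slice}
in $X^*$, there are $g\in B_{X^*}$ and $z\in B_X$ with
\[
  g(x+y_0)>\|x+y_0\|-\eta,\qquad f(z)=0,\qquad g(z)>1-\eta.
\]
Put $u=z+x/s$. In the same way, Lemma~\ref{lem:slice} in $X$ and the
Hahn--Banach theorem provide $y\in B_X$ and $h\in B_{X^*}$ with
\[
  (f+g)(y)>\|f+g\|-\eta,\qquad h(u)=0,\qquad h(y)>1-\eta.
\]
Put $F=h+f/s$ and $T=sF\otimes u$. Then $\tr T=f(u)=f(x)/s$, and
\begin{align*}
  \|\Id+T\|
  &\ge g(y)+s\Bigl(h(y)+\frac{f(y)}s\Bigr)
             \Bigl(g(z)+\frac{g(x)}s\Bigr)\\
  &\ge s+(f+g)(y)+g(x)-O(1/s)\\
  &\ge s+f(y_0)+\|x+y_0\|-O(1/s).
\end{align*}

To estimate $\|\Id-T\|$, let $w\in B_X$ and $k\in B_{X^*}$. The number
$k(Tw-w)$ is unchanged when both $w$ and $k$ change sign, so we may
assume that $F(w)\ge0$. We have $F(w)\le1+f(w)/s$ and
$k(u)\le1+k(x)/s$, and the latter bound is positive. Therefore
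\[
  k(Tw-w)\le s\Bigl(1+\frac{f(w)}s\Bigr)\Bigl(1+\frac{k(x)}s\Bigr)-k(w)
  \le s+f(w)+\|x-w\|+O(1/s),
\]
and so $\|\Id-T\|\le s+M+O(1/s)$.

Finally, $T$ lies within distance $|\tr T|$ of $\cN$. Indeed, if
$T=G\otimes v$ and $(v,v^*)\in\Pi(X)$, then
$(G-G(v)v^*)\otimes v\in\cN$. Thus~(iii) gives
$\|\Id+T\|\le\|\Id-T\|+2|f(x)|/s$. Combining the three estimates and
letting $s\to\infty$, we obtain $f(y_0)+\|x+y_0\|\le M$.

(iv)$\Rightarrow$(i). Let $T=f\otimes x$ with $\|x\|=1$, and put
$A=\Id+T$ and $r=\|A\|$. By symmetry, it suffices to show that
$\|\Id-T\|\ge r$. Define
\[
  \alpha=\lim_{\eta\to0^+}\sup\{f(y):y\in B_X,\ \|Ay\|>r-\eta\}.
\]
Choose $y_n\in B_X$ and $g_n\in S_{X^*}$ with $g_n(Ay_n)>r-n^{-2}$ and
$f(y_n)\to\alpha$. Then $\|\alpha x+y_n\|\to r$. We apply~(iv) to the
functional $nA^*g_n+f$ and the vector $\alpha x$, testing the
left-hand side at $y_n$. This gives $w_n\in B_X$ with
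\[
  ng_n(Aw_n)+f(w_n)+\|\alpha x-w_n\|\ge nr+\alpha+r-o(1).
\]
Since $g_n(Aw_n)\le r$, we draw two conclusions. First,
\[
  f(w_n)+\|\alpha x-w_n\|\ge\alpha+r-o(1).
\]
Second, $g_n(Aw_n)\to r$, so $\|Aw_n\|\to r$, and
$\limsup f(w_n)\le\alpha$ by the definition of $\alpha$. Thus
$|\alpha-f(w_n)|=\alpha-f(w_n)+o(1)$, and
\[
  \|\Id-T\|\ge\|w_n-f(w_n)x\|
  \ge\|w_n-\alpha x\|-|\alpha-f(w_n)|\ge r-o(1).\qedhere
\]
\end{proof}

We can now answer Question~A. If $\psi$ is entire, then
$\psi(z)=\psi(0)+z\kappa(z)$ with $\kappa$ entire, and
\begin{equation}\label{eq:calculus}
  \psi(T)=\psi(0)\Id+\kappa(\tr T)\,T
\end{equation}
for every rank-one operator $T$. The case $\mu=1$ of the following
corollary, together with Theorem~\ref{thm:trace}, proves the theorem
stated in the introduction.

\begin{corollary}\label{cor:entire}
Let $\psi\colon\R\to\R$ be a nonconstant entire function and let
$\mu\ne0$. Consider the condition that, for some function
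$\varphi\colon[0,\infty)\to\R$,
\[
  \|\mu\Id+\psi(T)\|=\varphi(\|\psi(T)\|)
\]
for every rank-one operator $T$ on $X$. This condition is equivalent
to the Daugavet property if $\psi(0)\ne-\mu/2$, and to the plus-minus
property if $\psi(0)=-\mu/2$.
\end{corollary}

\begin{proof}
By~\eqref{eq:calculus}, the Daugavet property gives the equality with
$\varphi(r)=r-|\psi(0)|+|\mu+\psi(0)|$. If $\psi(0)=-\mu/2$, the
plus-minus property gives it with $\varphi(r)=r$.

For the converse, we use a substitution from the proof
of~\cite[Lemma~4.3]{KMM2007}. The range of $\psi-\psi(0)$ is a
nondegenerate interval containing $0$. So there are
$\sigma\in\{-1,1\}$ and $\varepsilon>0$ such that it contains
$\sigma\tau$ whenever $0<\tau<\varepsilon$. Given a rank-one operator
$S$ of trace $\tau\in(0,\varepsilon)$, choose $z$ with
$\psi(z)-\psi(0)=\sigma\tau$. By~\eqref{eq:calculus},
$\psi(zS/\tau)=\psi(0)\Id+\sigma S$. Hence~\eqref{eq:strip} holds with
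\[
  a=\sigma\psi(0)\qquad\text{and}\qquad b=\sigma(\mu+\psi(0)).
\]
If $\psi(0)\ne-\mu/2$, then $|a|\ne|b|$, and Theorem~\ref{thm:strip}
applies.

If $\psi(0)=-\mu/2$, then $b=-a\ne0$, and Lemma~\ref{lem:regular}
gives $p_a(-S)=\Phi(p_a(S))$ for $S\in\cU$. Since $\cN=-\cN$ and
$p_a(\cN)=[0,\infty)$, the map $\Phi\circ\Phi$ is the identity. Being
increasing, $\Phi$ is itself the identity. Thus
$\|\Id+T\|=\|\Id-T\|$ for all rank-one $T$ with
$0\le\tr T<\varepsilon/|a|$, and Theorem~\ref{thm:pm} applies.
\end{proof}

\section{Comparison with other norm equalities}\label{sec:comparison}

Besides~\eqref{eq:kmm}, Kadets, Mart\'in, and Mer\'i considered the
equalities $\|\psi(T)\|=\varphi(\|T\|)$ and showed that they can hold
only for affine $\psi$~\cite[Section~3]{KMM2007}. Both families are
special cases of
\begin{equation}\label{eq:general}
  \|\psi_1(T)\|=\varphi(\|\psi_2(T)\|).
\end{equation}
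Even in this generality, the Daugavet property and the plus-minus
property are the only nontrivial properties that occur.

\begin{theorem}\label{thm:general}
Let $\psi_1,\psi_2\colon\R\to\R$ be nonconstant entire functions.
There is a function $\varphi$ such that~\eqref{eq:general} holds for
all rank-one operators on $X$ if and only if
$\psi_1=\lambda(\mu+\psi_2)$ for some $\lambda\ne0$ and $\mu\in\R$,
and one of the following holds:
\begin{itemize}
\item[(a)] $\mu=0$;
\item[(b)] $\mu=-2\psi_2(0)\ne0$ and $X$ has the plus-minus property;
\item[(c)] $\mu\notin\{0,-2\psi_2(0)\}$ and $X$ has the Daugavet
property.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:entire}, we only have to deduce the relation
between $\psi_1$ and $\psi_2$ from~\eqref{eq:general}. Write
$\psi_i(z)=\psi_i(0)+z\kappa_i(z)$. Choose $(v,f)\in\Pi(X)$ and
$x\in S_X\cap\ker f$, and fix $z\in\R$ with $\kappa_2(z)\ne0$. The
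operators $T_s=f\otimes(zv+sx)$, $s\ge0$, have trace $z$, so
$\|\psi_i(T_s)\|/s\to|\kappa_i(z)|$ as $s\to\infty$
by~\eqref{eq:calculus}. By continuity, every sufficiently large $r$
equals $\|\psi_2(T_{s(r)})\|$ for some $s(r)\ge0$, and
$s(r)\to\infty$ as $r\to\infty$. Hence
\[
  \lim_{r\to\infty}\frac{\varphi(r)}r
  =\frac{|\kappa_1(z)|}{|\kappa_2(z)|}.
\]
Denoting this limit by $L$, we obtain
$(\kappa_1-L\kappa_2)(\kappa_1+L\kappa_2)=0$ on the nonempty open set
where $\kappa_2\ne0$. By analyticity, $\kappa_1=\lambda\kappa_2$ with
$\lambda\in\{-L,L\}$. Since $\psi_1$ is not constant, $\lambda\ne0$,
and the relation follows.
\end{proof}

We close with two examples. The first one, based on the space
from~\cite[Example~4.6]{KMM2007}, shows that the values $t=\pm1$ must
be excluded from the main theorem, and that the constant in
Theorem~\ref{thm:trace} has to blow up as $|t|\to1$. We have not
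determined its exact order.

\begin{example}\label{ex:endpoints}
Let $X=C[0,1]\oplus_2C[0,1]$. Then $\|\Id+T\|=2$ for all rank-one $T$
of norm one and trace $\pm1$, although $X$ fails the Daugavet
property. Moreover, the factor $20/(1-|t|)^2$ in
Theorem~\ref{thm:trace} cannot be replaced by a number smaller than
$1/(2(1-|t|))$.
\end{example}

\begin{proof}
Since $X$ has the plus-minus property,
$\|\Id+T\|=\|\Id-T\|\ge1+|\tr T|$ for all rank-one $T$. This gives the
assertion about trace $\pm1$. It also shows that the hypothesis of
Theorem~\ref{thm:trace} holds with $\delta=1-|t|$.

Let $N=(f,0)\otimes(0,x)$, where $f\in S_{C[0,1]^*}$ and
$x\in S_{C[0,1]}$. If $((y_1,y_2),(g_1,g_2))\in\Pi(X)$, then equality
in the Cauchy--Schwarz inequality gives $\|g_2\|=\|y_2\|$, so
\[
  f(y_1)g_2(x)\le\|y_1\|\|y_2\|\le\tfrac12.
\]
Thus $\|N\|=1$ and $\omega(N)\le1/2$, and $X$ fails the Daugavet
property. By~\eqref{eq:lumer}, any admissible factor $K$ satisfies
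$1-K(1-|t|)\le1/2$.
\end{proof}

The second example shows that, in contrast with
Theorem~\ref{thm:trace}, the operators in $\cN$ alone do not suffice
in Theorems~\ref{thm:strip} and~\ref{thm:pm}.

\begin{example}\label{ex:hilbert}
On $X=\ell_2^2$, both $\|\Id+N\|$ and $\|\Id-N\|$ are given by one and
the same function of $\|N\|$ for $N\in\cN$. Nevertheless, $X$ fails
the plus-minus property, and hence the Daugavet property.
\end{example}

\begin{proof}
Any two elements of $\cN$ of equal norm are conjugate by an orthogonal
map. On the other hand, the orthogonal projection $P$ onto a line
satisfies $\|\Id+P\|=2$ and $\|\Id-P\|=1$.
\end{proof}

\begin{remark}
As in~\cite{Langemets2026}, dimension one has to be excluded. The
space $\R$ fails the Daugavet property, but it satisfies
condition~(ii) of the main theorem vacuously, and condition~(iii) with
$\psi(z)=z^2$.
\end{remark}

\end{document}
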